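\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\osc}{osc}

\title{Bounded deviations and quasi-periodic sets for the whole vertical rotation interval of a torus homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary homeomorphism of the torus homotopic to a Dehn twist, with vertical rotation interval $[a,b]$. We prove that every vertical displacement in $n$ iterates lies in $[na-C,nb+C]$, where $C$ is computed from a single iterate. Conversely, every sequence of heights with increments in $[a,b]$ is followed by an orbit, up to an explicit error. So every number in the closed interval is realized by a minimal set with uniformly bounded deviations. For an irrational number this set is an extension of the corresponding rotation. We also show that at an irrational extreme the constant $C$ can be reduced to zero by a continuous change of the height function, and that this may fail at a rational extreme. No smoothness, twist condition or invariant measure is assumed.
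\end{abstract}

\section{Introduction and statements of the principal results}

For a homeomorphism of the circle, the $n$-th iterate of a lift differs from the translation by $n$ times the rotation number by less than one. If this number is irrational, the map is semi-conjugate to a rotation. A twist map of the torus, and more generally a homeomorphism homotopic to a Dehn twist, has a whole interval of vertical rotation numbers. Addas-Zanata \cite{AZ02} proved that if an exact $C^1$ twist map has an orbit with vertical rotation number $\omega>0$, then each rational in $]0,\omega[$ is realized by periodic orbits and each irrational in $]0,\omega[$ by a compact invariant set, which he calls quasi-periodic. His theorem does not reach the extremes of the interval. He also points out the lack of an estimate that is uniform in the rotation number. Here we obtain the closed interval and the uniform estimate, together with analogues of the two facts about circle maps.

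\begin{description}
\item[Notation and definitions]\mbox{}

0) We write $\T^2=\R^2/\Z^2$ and $\A=(\R/\Z)\times\R$. The coordinate projections of the plane are $p_1,p_2$, and $p_2$ is also used on $\A$. Functions on $\T^2$ are identified with $\Z^2$-periodic functions on $\R^2$, and $\osc=\max-\min$.

1) $DT$ is the set of homeomorphisms $f:\R^2\to\R^2$ such that, for some integer $k\ne0$,
$$f(z+(i,j))=f(z)+(i+kj,j)\quad\text{for all }(i,j)\in\Z^2 .$$
These are the lifts of the homeomorphisms $\overline f:\T^2\to\T^2$ homotopic to a Dehn twist. The maps of \cite{AZ02} belong to $DT$, with $k=1$.

2) For $n\geq0$ let $\Delta_n=p_2\circ f^n-p_2$, a periodic function, and let $M_n=\max\Delta_n$, $m_n=\min\Delta_n$. The sequences $M_n$ and $-m_n$ are subadditive. The \emph{vertical rotation interval} is $\rho_V(f)=[a,b]$, where
$$a=\lim_{n\to\infty}\frac{m_n}n=\sup_{n\geq1}\frac{m_n}n,\qquad b=\lim_{n\to\infty}\frac{M_n}n=\inf_{n\geq1}\frac{M_n}n .$$

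3) All our estimates are in terms of the number
$$D=1+\osc\Delta_1+\frac1{|k|}\osc\,(p_1\circ f-p_1-kp_2).$$

4) A \emph{height function} is a continuous $H:\R^2\to\R$ such that $H-p_2$ is $\Z^2$-periodic.
\end{description}

Let us recall what is known for $f\in DT$. By the work of Doeff \cite{Do} and Addas-Zanata \cite{AZ02,AZ05}, interior points of $\rho_V(f)$ are realized by compact invariant sets, and rational interior points by periodic orbits. Addas-Zanata, Tal and Garcia \cite{ATG} proved that $M_n-nb$ is bounded when $b=p/q$ is rational, by passing to the iterate $f^q$.

When $a=b$ is irrational \emph{and} $\Delta_n-nb$ is uniformly bounded, $\overline f$ is semi-conjugate to a rotation of the circle. This is due to J\"ager and Tal \cite{JT} for conservative maps, to Kocsard \cite{Ko} for maps with small wandering domains, and to Corr\^ea and Kocsard \cite{CK} in general. The last authors also announce in \cite{CK}, for a paper in preparation, that this boundedness always holds when $a=b$ is irrational. In the homotopy class of the identity, bounded deviations from a rotation set with interior were obtained in \cite{AZ15} and \cite{LT}, and minimal sets with bounded deviations for interior rotation vectors in \cite{Ja1}.

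Our first result has no hypothesis on $a$ and $b$.

\begin{theorem}\label{dev}
Let $f\in DT$ and $\rho_V(f)=[a,b]$. For all $z\in\R^2$ and $n\geq0$,
$$na-16D\ \leq\ p_2\circ f^n(z)-p_2(z)\ \leq\ nb+16D .$$
\end{theorem}

Up to a bounded error, these inequalities are the only restriction on the vertical motion:

\begin{theorem}\label{shadow}
Let $f\in DT$ and $\rho_V(f)=[a,b]$. For every real sequence $(t_n)_{n\in\Z}$ with $a\leq t_{n+1}-t_n\leq b$, there is $z\in\R^2$ such that
$$|p_2\circ f^n(z)-t_n|\leq220D\quad\text{for all }n\in\Z .$$
\end{theorem}

The choice $t_n=n\omega$ gives the following extension of the theorem of \cite{AZ02} on quasi-periodic sets.

\begin{corollary}\label{real}
For every $f\in DT$ and every $\omega\in[a,b]$, the extremes included, $\overline f$ has a minimal set $K_\omega$ on which $|\Delta_n-n\omega|\leq440D$ for all $n\geq0$. There is a continuous map $h:K_\omega\to\R/\Z$ with $h\circ\overline f=h+\omega$, which is onto if $\omega$ is irrational.
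\end{corollary}

We also get a quantitative form of the positivity of the topological entropy, without using Nielsen--Thurston theory.

\begin{corollary}\label{ent}
For every $f\in DT$ we have $h_{top}(\overline f)\geq\dfrac{b-a}{1300\,D}$.
\end{corollary}

The strongest form that theorem \ref{dev} could take is an inequality with no error term, for a suitable height function. This holds at irrational extremes.

\begin{theorem}\label{height}
Let $f\in DT$ and $\rho_V(f)=[a,b]$.

i) If $b$ is irrational, there is a height function $H$ with $H\circ f-H\leq b$. If $a$ is irrational, there is one with $H\circ f-H\geq a$.

ii) If both are irrational, there is a single height function with $a\leq H\circ f-H\leq b$. In particular, if $\rho_V(f)$ is one irrational number, then $H$ mod $1$ semi-conjugates $\overline f$ to the rotation by that number.
\end{theorem}

Remarks:

$\bullet$ For $a=b$ irrational, the boundedness in theorem \ref{dev} is the statement announced in \cite{CK}, and the passage from it to a semi-conjugacy is Theorem A of \cite{CK}. Our proofs use neither. To our knowledge, the following are new: the bound at an irrational extreme of a non-degenerate interval, a constant that does not depend on the arithmetic of $a$ and $b$, theorem \ref{shadow}, and theorem \ref{height} for $a<b$.

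$\bullet$ The numerical constants are not optimal. In section 4 we show that the linear growth in $D$ in theorem \ref{dev} is necessary and that theorem \ref{height} fails at rational extremes. We also show that at a rational extreme $K_\omega$ cannot always be a periodic orbit, even if $f$ preserves area. For a rational interior $\omega$ we do not claim that the periodic orbits of \cite{Do,AZ02} satisfy the bound of corollary \ref{real}.

\medskip
To prove theorem \ref{dev} we follow the highest point of the iterates of a horizontal line. Horizontal speed is essentially $k$ times the height, and this forces an orbit that ends at the top to stay near the top on average. So $M_n$ is almost additive on average, which is enough. For theorem \ref{shadow} we show that arcs with a fast past and arcs with a fast future lean in opposite ways, so that together they form a barrier around the cylinder. Theorem \ref{height} starts from an ordered family of annuli, as in J\"ager \cite{Ja2}. As in \cite{CK}, it plays a close return of the irrational rotation against the shear.

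\section{Basic tools}

We begin with three symmetries. Conjugation by $(x,y)\mapsto(-x,y)$ changes the sign of $k$ and preserves $[a,b]$ and $D$. So \emph{from now on $k>0$}. Conjugation by $z\mapsto-z$ preserves $k$ and $D$ and replaces $[a,b]$ by $[-b,-a]$. So each statement about $b$ gives one about $a$. Finally, let $R(x,y)=(x,-y)$ and define the \emph{reversed map} $f^*=R\circ f^{-1}\circ R$. It belongs to $DT$, with the same $k$, and its vertical displacements are
\begin{equation}\label{rev}
\Delta^*_n(Rz)=\Delta_n(f^{-n}(z)).
\end{equation}
So $f^*$ has the same $M_n$, $m_n$, $a$, $b$ as $f$.

For all $z,w\in\R^2$ we have
\begin{gather}
|\Delta_1(z)-\Delta_1(w)|\leq D-1,\qquad |\Delta_1(z)-b|\leq D-1,\label{vert}\\
|p_1(f(z)-f(w))-p_1(z-w)-kp_2(z-w)|\leq kD-1.\label{hor}
\end{gather}
These inequalities also hold for $f^*$, with the same $D$. Indeed, if $\varphi=p_1\circ f-p_1-kp_2$, then $p_1\circ f^{-1}-p_1+kp_2=(k\Delta_1-\varphi)\circ f^{-1}$, whose oscillation is at most $k(D-1)$. The proofs use $D$ only through (\ref{vert}) and (\ref{hor}), so they apply to $f^*$ as well.

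By a \emph{curve} we mean an embedding $c:\R\to\R^2$ with $c(u+1)=c(u)+(1,0)$, that is, a parametrized lift of an essential simple closed curve in $\A$. Its complement has two components, \emph{above} and \emph{below} $c$, and $f$ respects these notions. A \emph{ray for $c$} is a path $\lambda:[0,\infty[\to\R^2$ such that $\lambda(0)=c(u)$ for some $u$, the point $\lambda(s)$ is above $c$ for $s>0$, and $p_2\circ\lambda(s)\to+\infty$. We say that $\lambda$ \emph{lands at} $u$. Paths need not be simple.

\begin{lemma}\label{order}
i) For $j=1,2$, let $\lambda_j$ be a ray for $c$ that lands at $u_j$ and satisfies $|p_1\circ\lambda_j-x_j|\leq w_j$. Then
$$|(x_1-u_1)-(x_2-u_2)|\leq w_1+w_2+1 .$$

ii) Let $c,c'$ be disjoint curves. For $j=1,2$, let $\sigma_j$ be a path from $c(u_j)$ to $c'(u_j')$ in the closed strip between them. If $\sigma_1$ meets $\sigma_2+(i,0)$ for at most $r$ integers $i$, then
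$$|(u_1-u_2)-(u_1'-u_2')|\leq r+1 .$$
\end{lemma}

\begin{proof}
By the Schoenflies theorem, two disjoint paths crossing the closed strip between two disjoint curves have their endpoints in the same order on both curves.

i) Let $i$ be the least integer greater than $x_1-x_2+w_1+w_2$. Then $\lambda_2+(i,0)$ lies in a vertical strip to the right of the one containing $\lambda_1$. Stop both rays when they first meet a horizontal line above $c$. We get $u_1<u_2+i\leq u_2+x_1-x_2+w_1+w_2+1$. Now exchange the indices.

ii) If $i$ is an integer strictly between $u_1-u_2$ and $u_1'-u_2'$, then the endpoints of $\sigma_1$ and $\sigma_2+(i,0)$ are in opposite orders, so these paths meet.
\end{proof}

We also use two classical theorems.

$\bullet$ (Gottschalk--Hedlund \cite{GH}) If $g$ is a minimal homeomorphism of a compact metric space and $\psi$ is a continuous function with uniformly bounded Birkhoff sums, then $\psi=v-v\circ g$ for some continuous $v$.

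$\bullet$ (Insertion theorem, see \cite{To}) If $\psi_1\leq\psi_2$ are real functions on a metric space, with $\psi_1$ upper and $\psi_2$ lower semicontinuous, then there is a continuous $\psi$ with $\psi_1\leq\psi\leq\psi_2$.

\section{Proofs}

The main step towards theorem \ref{dev} is the following.

\begin{lemma}\label{top}
If $N\geq1$ and $\Delta_N(z)=M_N$, then $\displaystyle\sum_{i=0}^N\big(M_i-\Delta_i(z)\big)\leq4DN$.
\end{lemma}

\begin{proof}
Write $z=(x,y)$ and $z_i=f^i(z)$, and consider the curves $c_i(u)=f^i(u,y)$. Let $P_i=c_i(u_i)$ be a highest point of $c_i$ and let $h_i=p_2(P_i)$. By hypothesis we may take $u_N=x$ and $P_N=z_N$. Put $d_i=p_1(P_i)-u_i$. Then
\begin{equation}\label{ends}
d_0=0,\qquad d_N=p_1(z_N-z_0).
\end{equation}

Apart from $P_i$, the vertical segment from $P_i$ to $P_i+(0,D)$ lies above $c_i$. So its image starts at $c_{i+1}(u_i)$ and otherwise lies above $c_{i+1}$. By (\ref{vert}), the image ends at a height at least $h_i+D+m_1>h_i+M_1\geq h_{i+1}$. Continuing it vertically, we get a ray for $c_{i+1}$ that lands at $u_i$. By (\ref{hor}), $|p_1-p_1(f(P_i))|\leq2kD-1$ on this ray. The vertical half-line above $P_{i+1}$ is a ray for $c_{i+1}$ that lands at $u_{i+1}$. Lemma \ref{order} i) gives
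$$d_{i+1}\geq p_1(f(P_i))-u_i-2kD .$$
Using (\ref{hor}) for the points $P_i$ and $z_i$, we obtain
$$d_{i+1}-d_i\geq p_1(f(P_i)-P_i)-2kD\geq p_1(z_{i+1}-z_i)+k\big(h_i-p_2(z_i)\big)-3kD .$$
Sum over $0\leq i<N$. By (\ref{ends}) the horizontal displacements cancel, and
$$\sum_{i=0}^{N-1}\big(h_i-p_2(z_i)\big)\leq3DN .$$

By periodicity there is a point $w$ with $\Delta_i(w)=M_i$ and $y-1<p_2(w)\leq y$. The point $f^i(w)$ is on or below $c_i$, so $h_i\geq y+M_i-1$. Hence $M_i-\Delta_i(z)\leq h_i-p_2(z_i)+1$. The lemma follows, because $D\geq1$ and the term $i=N$ vanishes.
\end{proof}

\begin{proof}[Proof of theorem \ref{dev}]
Let $E_n=M_n-nb$. This sequence is non-negative and subadditive, and $E_n/n\to0$. By symmetry it is enough to prove $E_N\leq16D$ for $N\geq1$.

Take $z$ with $\Delta_N(z)=M_N$. By (\ref{rev}), lemma \ref{top} applies to $f^*$ and the point $Rf^N(z)$. After replacing $i$ by $N-i$, it gives
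$$\sum_{i=0}^N\big(M_{N-i}-\Delta_{N-i}(f^i(z))\big)\leq4DN .$$
Add this to the inequality for $f$ and $z$. Since $\Delta_i(z)+\Delta_{N-i}(f^i(z))=M_N$, we get
\begin{equation}\label{add}
\sum_{i=0}^N(E_i+E_{N-i}-E_N)\leq8D(N+1).
\end{equation}
Let $S_N=\sum_{i=0}^N(E_i-8D)$. Then (\ref{add}) says that
$$2S_N\leq(N+1)(E_N-8D)=(N+1)(S_N-S_{N-1}),$$
that is,
$$\frac{S_{N-1}}{(N-1)N}\leq\frac{S_N}{N(N+1)}\quad\text{for }N\geq2 .$$
This non-decreasing sequence tends to $0$, because $E_n/n\to0$. So $S_N\leq0$ for all $N\geq1$. By subadditivity,
$$(N+1)E_N\leq\sum_{i=0}^N(E_i+E_{N-i})=2S_N+16D(N+1)\leq16D(N+1),$$
as required.
\end{proof}

We turn to theorem \ref{shadow}. Consider the closed, $\Z^2$-invariant sets
\begin{align*}
F^+_N&=\{z:\ \Delta_n(z)\geq nb-96D\ \text{ for }0\leq n\leq N\},\\
B^+_N&=\{z:\ \Delta_n(f^{-n}(z))\geq nb-96D\ \text{ for }0\leq n\leq N\}.
\end{align*}
Their intersections over all $N$, denoted $F^+$ and $B^+$, consist of points with a fast future and a fast past, respectively. Define $F^-$ and $B^-$ in the same way, with ``$\leq na+96D$'' in place of ``$\geq nb-96D$''.

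\begin{lemma}\label{lean}
Suppose $a<b$. For every $N$ there are a compact arc $\Gamma\subset B_N^+$ and a number $h$ such that, with $X=\max_\Gamma p_1$:

i) $h-80D\leq p_2\leq h+16D$ on $\Gamma$, and $\min_\Gamma p_2\leq h-64D$;

ii) $p_1(w)\leq X+k\,(p_2(w)-h+18D)$ for all $w\in\Gamma$.
\end{lemma}

\begin{proof}
If $\Delta_j(z)=M_j$, then $\Delta_n(z)\geq M_j-M_{j-n}\geq nb-16D$ for $n\leq j$, by theorem \ref{dev}. Taking a limit in the torus, we find $z$ with $\Delta_n(z)\geq nb-16D$ for all $n\geq0$. Put $z_n=f^n(z)$ and define the depth at time $n$ by
$$\delta_n(w)=p_2(z)+nb-p_2(w).$$
Then $\delta_n(z_n)\leq16D$. Let $\Gamma_0$ be the segment from $z$ to $z+(1,0)$. Let $\Gamma_{n+1}$ be the largest subarc of $f(\Gamma_n)$ that starts at $z_{n+1}$ and on which $\delta_{n+1}\leq80D$.

By theorem \ref{dev}, $-16D\leq\delta_n\leq80D$ on $\Gamma_n$. If $w\in\Gamma_n$ and $j\leq n$, then $f^{-j}(w)\in\Gamma_{n-j}$, so
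$$\Delta_j(f^{-j}(w))-jb=\delta_{n-j}(f^{-j}(w))-\delta_n(w)\geq-96D .$$
Thus $\Gamma_n\subset B_n^+$.

The arc is cut at least once. Otherwise the $n$-th image of the horizontal line through $z$ would have depth at most $80D$ for all $n$, giving $m_n\geq nb-80D-1$ and $a=b$. Just after a cut, the terminal point has depth $80D$. By theorem \ref{dev}, its iterates have depth at least $64D$. So for all large $n$ the terminal point of $\Gamma_n$ has depth at least $64D$.

The numbers $r_n=\max_{\Gamma_n}p_1-p_1(z_n)$ are non-negative. So there are arbitrarily large $n$ with $r_{n+1}\geq r_n-1$. For such an $n$, take $w=f(v)\in\Gamma_{n+1}$. By (\ref{vert}), $\delta_n(v)\geq\delta_{n+1}(w)-D$. By (\ref{hor}),
\begin{align*}
p_1(w-z_{n+1})&\leq r_n+k\big(\delta_n(z_n)-\delta_n(v)\big)+kD-1\\
&\leq r_{n+1}+k\big(18D-\delta_{n+1}(w)\big).
\end{align*}
We take $\Gamma=\Gamma_{n+1}$ and $h=p_2(z)+(n+1)b$, with $n$ large.
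\end{proof}

\begin{lemma}\label{barrier}
Suppose $a<b$. A compact path on which $\osc p_2\geq123D$ meets both $F^+\cup B^+$ and $F^-\cup B^-$.
\end{lemma}

\begin{proof}
By symmetry and compactness, it suffices to show that the path meets $F_N^+\cup B_N^+$ for each $N$. Let $\Gamma,h,X$ be given by lemma \ref{lean}. Apply the same lemma to $f^*$ and reflect by $R$. This gives an arc $\Gamma'\subset F_N^+$ and a number $h'$ such that, with $X'=\max_{\Gamma'}p_1$,
\begin{gather*}
h'-16D\leq p_2\leq h'+80D\ \text{ on }\Gamma',\qquad\max_{\Gamma'}p_2\geq h'+64D,\\
p_1(w)\leq X'+k\,(h'-p_2(w)+18D)\quad\text{for all }w\in\Gamma'.
\end{gather*}
After an integer vertical translation of $\Gamma'$, we may assume $39D\leq h-h'\leq40D$.

We claim that $\Gamma\cap\Gamma'\neq\emptyset$ if $|X-X'|\leq1$. Let $w\in\Gamma$ and $w'\in\Gamma'$ be rightmost points. Then
$$p_2(w)\geq h-18D\geq h'+21D,\qquad p_2(w')\leq h'+18D\leq h-21D .$$
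So $w$ is higher than $w'$. Moreover, the points of $\Gamma'$ at the height of $w$ satisfy $p_1\leq X'-3<X$. Hence the horizontal half-line going right from $w$ misses $\Gamma'$. Likewise the one going right from $w'$ misses $\Gamma$. The lowest point of $\Gamma$ is lower than all of $\Gamma'$, since $h-64D<h'-16D$. Likewise the highest point of $\Gamma'$ is higher than all of $\Gamma$.

Attach to $\Gamma$ the half-line going right from $w$ and the half-line going down from a lowest point. Attach to $\Gamma'$ the half-line going right from $w'$ and the half-line going up from a highest point. At infinity the half-lines of the two sets alternate in cyclic order, so the two sets meet. None of the four half-lines meets the other set. This proves the claim.

By the claim, $\Gamma$ meets two consecutive integer horizontal translates of $\Gamma'$. So the projection of $\Gamma\cup\Gamma'$ to $\A$ contains an essential loop, and it lies in $\{h-80D\leq p_2\leq h+41D\}$. The given path crosses an integer vertical translate of this annulus. It therefore meets $(\Gamma\cup\Gamma')+\Z^2\subset F_N^+\cup B_N^+$.
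\end{proof}

\begin{proof}[Proof of theorem \ref{shadow}]
If $a=b$, any $z$ with $p_2(z)=t_0$ works, by theorem \ref{dev}. Suppose $a<b$ and put $L=220D$. It is enough to obtain the estimate for $n\geq0$: one then applies this to the shifted sequences and takes a limit in the cylinder.

Let $\Omega$ be the set of points $f^{n+j}(w)$ such that $n,j\geq0$ and
$$na+112D<\Delta_n(w)<nb-112D .$$
This set is $\Z^2$-invariant and $f(\Omega)\subset\Omega$. For such $w,n,j$, theorem \ref{dev} gives
$$(n+j)a+96D<\Delta_{n+j}(w)<(n+j)b-96D .$$
So $\Omega$ misses $B^+\cup B^-$. Now define
\begin{align*}
Y_n^+&=\{z:\ p_2\circ f^j(z)\geq t_{n+j}\text{ for all }j\geq0\},\\
Y_n^-&=\{z:\ p_2\circ f^j(z)\leq t_{n+j}\text{ for all }j\geq0\}.
\end{align*}
Then $f(Y_n^\pm)\subset Y^\pm_{n+1}$. Since $t_{n+j}\leq t_n+jb$, a point of $F^+$ with $p_2\geq t_n+96D$ lies in $Y_n^+$. Similarly, a point of $F^-$ with $p_2\leq t_n-96D$ lies in $Y_n^-$. As $L-123D\geq96D$, lemma \ref{barrier} implies:

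\begin{quote}
$(*)$ A path in $\Omega$ that starts in $\{p_2\leq t_n\}$ and reaches the level $t_n+L$ meets $Y_n^+$ no later than it first reaches that level. The same holds for $\{p_2\geq t_n\}$, the level $t_n-L$ and $Y_n^-$.
\end{quote}

We construct paths $\alpha_n\subset\Omega\cap\{|p_2-t_n|\leq L\}$, possibly reduced to a point, that go from $Y_n^-$ to $Y_n^+$ and satisfy $\alpha_{n+1}\subset f(\alpha_n)$.

The curve $f^j(\R\times\{0\})$ has points with $p_2\geq jb-1$ and points with $p_2\leq ja+1$. Its part in $\{ja+112D<p_2<jb-112D\}$ lies in $\Omega$. Taking $j$ large and translating, we find a path in $\Omega\cap\{|p_2-t_0|\leq L\}$ that joins the two boundary lines of this strip. By $(*)$ it meets $Y_0^-$ and $Y_0^+$. This gives $\alpha_0$.

Given $\alpha_n$, the path $f(\alpha_n)\subset\Omega$ goes from $Y_{n+1}^-$ to $Y_{n+1}^+$. If it reaches the level $t_{n+1}+L$, stop it at the point of $Y_{n+1}^+$ given by $(*)$. Then run the resulting path backwards. If it reaches the level $t_{n+1}-L$, stop it at the point of $Y^-_{n+1}$ given by $(*)$. What remains is $\alpha_{n+1}$.

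The non-empty compact sets $f^{-n}(\alpha_n)$ are nested, and any point in their intersection has the required property.
\end{proof}

\begin{proof}[Proof of corollary \ref{real}]
Apply theorem \ref{shadow} with $t_n=n\omega$. On the closure in $\T^2$ of the resulting orbit we have $|\Delta_n-n\omega|\leq440D$. Let $K_\omega$ be a minimal subset of this closure. By the Gottschalk--Hedlund theorem, $\Delta_1-\omega=v-v\circ\overline f$ on $K_\omega$ for some continuous $v$. Take $h=p_2+v$ mod $1$. Its image is closed and invariant under the rotation by $\omega$.
\end{proof}

\begin{proof}[Proof of corollary \ref{ent}]
Assume $a<b$ and let $n$ be the least integer with $n(b-a)>880D$. Since $b-a\leq D$, we have $n\leq881D/(b-a)$. The compact subsets $\{\Delta_n\leq na+440D\}$ and $\{\Delta_n\geq nb-440D\}$ of $\T^2$ are disjoint. Apply theorem \ref{shadow} to sequences whose increments, on each block of length $n$, are all $a$ or all $b$. We find orbits of $\overline f^{\,n}$ that visit these two sets in any prescribed order. So $h_{top}(\overline f)\geq(\log2)/n\geq(b-a)/(1300D)$.
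\end{proof}

It remains to prove theorem \ref{height}. \emph{Suppose that $b$ is irrational.} We write $f$ also for the induced map of $\A$, and we identify subsets of $\A$ with their preimages in the plane. Let
$$W_t=\bigcup_nf^n(\{p_2<t-nb\})\subset\A,$$
where $n$ runs over the non-negative integers if $a<b$, and over $\Z$ if $a=b$. This set is open and connected. By theorem \ref{dev},
$$\{p_2<t\}\subset W_t\subset\{p_2<t+16D\}.$$
Let $V_t$ be the component of $\A\setminus\overline{W_t}$ that contains the upper end. Let $U_t\supset W_t$ be the component of $\A\setminus\overline{V_t}$ that contains the lower end. Then $U_t\cap V_t=\emptyset$. Also $\partial U_t=\partial V_t$, because $\partial U_t\subset\overline{V_t}$ and $\partial V_t\subset\overline{W_t}\subset\overline{U_t}$. As $t$ increases, $U_t$ increases and $V_t$ decreases. Adding $1$ to $t$ translates both by $(0,1)$. From $f(W_t)\subset W_{t+b}$ we get
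\begin{equation}\label{incl}
f(U_t)\subset U_{t+b},\qquad f(V_t)\supset V_{t+b},\qquad\text{with equalities if }a=b .
\end{equation}
So the sets
$$\cN^n_s=f^n(V_{s-nb}),\qquad\cS^n_t=f^{-n}(U_{t+nb})$$
increase with $n$. Define the open connected sets
$$\cN_s=\bigcup_{n\geq0,\ s'>s}\cN^n_{s'},\qquad\cS_t=\bigcup_{n\geq0,\ t'<t}\cS^n_{t'} .$$
They satisfy $f(\cN_s)=\cN_{s+b}$ and $f(\cS_t)=\cS_{t+b}$.

\begin{lemma}\label{cover}
If $s<t$, then $\cN_s\cup\cS_t=\A$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} The group $b\Z+\Z$ is dense in $\R$. So whenever $0<t'-s'<t-s$, some iterate of $f$ followed by an integer vertical translation maps $\cN_{s'}\cap\cS_{t'}$ into $\cN_s\cap\cS_t$.

Since $U_0\neq U_1$, there are arbitrarily close $s'<t'$ with $U_{s'}\neq U_{t'}$. Then $U_{t'}$ meets $V_{s'}$. Otherwise it would miss $\overline{V_{s'}}$ and, being connected, would lie in $U_{s'}$. It follows that $\cN_s\cap\cS_t\neq\emptyset$ for all $s<t$.

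An essential simple closed curve in $V_r$ has the connected set $\overline{W_r}$ below it, so everything above it lies in $V_r$. Similarly, everything below such a curve in $U_r$ lies in $U_r$. If $\cN_s\cap\cS_t$ contains an essential loop, then it contains a simple one. By compactness this lies in some $\cN^n_{s'}\cap\cS^n_{t'}$ with $s'>s$ and $t'<t$, and hence $\cN_s\cup\cS_t=\A$.

Suppose the lemma is false. Then there is $\eta>0$ such that, whenever $0<t-s<\eta$, the set $\cN_s\cap\cS_t$ is non-empty and contains no essential loop.

\smallskip
\emph{Step 2: a chain of bridges.} A \emph{bridge} for a pair $(\cN,\cS)$ of open sets consists of four paths in the plane with a common initial point:

-- paths $\lambda^+\subset\cN$ and $\lambda^-\subset\cS$, along which $p_2$ tends to $+\infty$ and $-\infty$ respectively;

-- a compact path $\sigma^+\subset\cN$ that ends outside $\cS$;

-- a compact path $\sigma^-\subset\cS$ that ends outside $\cN$.

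\noindent Let $0<t-s<\eta$. Each of $\cN_s$ and $\cS_t$ contains essential loops, so neither contains the other. They are connected and they intersect. Hence $(\cN_s,\cS_t)$ has a bridge whose paths $\lambda^\pm$ are eventually vertical.

Fix an integer $m>2/\eta$ and put
$$s_i=\frac{\lceil i/2\rceil}m,\qquad t_i=\frac{\lfloor i/2\rfloor+2}m,\qquad0\leq i\leq2m .$$
Then $t_i-s_i\in\{1/m,2/m\}$ and $(s_{2m},t_{2m})=(s_0+1,t_0+1)$. For each $i<2m$, either $s_i=s_{i+1}$ or $t_i=t_{i+1}$. Choose bridges $\beta_i$ for $(\cN_{s_i},\cS_{t_i})$ as above, with $\beta_{2m}=\beta_0+(0,1)$. They all lie in some strip $\{|p_1|<w\}$. By compactness, there are $n_0$ and $0<\epsilon<1/(2m)$ such that $\beta_i$ is a bridge for $(\cN^n_s,\cS^{n'}_t)$ whenever
$$n,n'\geq n_0,\qquad s_i<s<s_i+2\epsilon,\qquad t_i-2\epsilon<t<t_i .$$

Now choose integers $p$ and $q$ with
\begin{equation}\label{choiceq}
q>2m(4w+10),\qquad|\theta|<\epsilon,\quad\text{where }\theta=qb-p .
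\end{equation}
The map $g=f^q-(0,p)$ sends $\cN^n_s$ to $\cN^{n+q}_{s+\theta}$ and $\cS^n_t$ to $\cS^{n-q}_{t+\theta}$. Fix $n=n_0+q$. Then both $\beta_i$ and $g\beta_i$ are bridges for the pair
$$\cN(i)=\cN^n_{s_i+\epsilon},\qquad\cS(i)=\cS^n_{t_i-\epsilon}.$$

\smallskip
\emph{Step 3: landing the bridges on curves.} Put
$$U(i)=f^n(U_{s_i+\epsilon-nb}),\qquad V(i)=f^{-n}(V_{t_i-\epsilon+nb}).$$
The set $U(i)$ is disjoint from $\cN(i)$ and has the same boundary. The same holds for $V(i)$ and $\cS(i)$. By (\ref{incl}), $V(i)\subset V_{t_i-\epsilon}\subset V_{s_i+\epsilon}\subset\cN(i)$.

For $\beta\in\{\beta_i,g\beta_i\}$, stop $\sigma^-$ at its first point outside $\cN(i)$, and stop $\sigma^+$ at its first point outside $\cS(i)$. Let $\sigma(\beta)$ be $\sigma^-$ reversed, followed by $\sigma^+$. Its initial point lies in $\cS(i)\setminus\cN(i)$, its final point in $\cN(i)\setminus\cS(i)$, and the rest in $\cN(i)\cap\cS(i)$. This intersection contains no essential loop. So $\sigma(\beta_i)$ meets at most three integer horizontal translates of $\sigma(g\beta_i)$: at most one at each endpoint, and at most one elsewhere.

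Extend each $\sigma^-$ by a short segment inside $\cS(i)$ to a point of $U(i)$. Extend each $\sigma^+$ by a short segment inside $\cN(i)$ to a point of $V(i)$. We take these segments so short that the bound of three translates persists, and that the modified $\beta_i$ and the $g$-preimages of the modified $g\beta_i$ still lie in $\{|p_1|<w\}$. Note that
\begin{equation}\label{shear}
\beta_{2m}=\beta_0+(0,1),\qquad g\beta_{2m}=g\beta_0+(qk,1).
\end{equation}
For $i=2m$ we use the translates of the segments chosen for $i=0$, so (\ref{shear}) remains true.

An open connected subset of $\A$ that contains an end contains an essential simple closed curve through any finite set of its points. So we can choose curves $c_i\subset U(i)$ and $c_i'\subset V(i)$ through the new endpoints of $\beta_i$ and $g\beta_i$. We can also require, as parametrized curves, that
$$c_i=c_{i+1}\ \text{ if }s_i=s_{i+1},\qquad c'_i=c'_{i+1}\ \text{ if }t_i=t_{i+1},$$
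and that $c_{2m}=c_0+(0,1)$ and $c'_{2m}=c_0'+(0,1)$. The set $\cN(i)$, which contains $c_i'$, lies above $c_i$. The set $\cS(i)$ lies below $c_i'$.

Finally, stop each $\sigma^-$ at its first point on $c_i$, which we call $c_i(u(\beta))$. Stop each $\sigma^+$ at its first point on $c_i'$, which we call $c_i'(u'(\beta))$. Now $\sigma(\beta)$ crosses the closed strip between $c_i$ and $c_i'$ without leaving it.

\smallskip
\emph{Step 4: the contradiction.} Put
$$e_i=u(g\beta_i)-u(\beta_i),\qquad e_i'=u'(g\beta_i)-u'(\beta_i).$$
By lemma \ref{order} ii), $|e_i-e_i'|\leq4$.

Suppose $s_i=s_{i+1}$. For each of $\beta_i,\beta_{i+1},g\beta_i,g\beta_{i+1}$, the path $\sigma^-$ reversed and followed by $\lambda^+$ is a ray for $c_i$. Lemma \ref{order} i) gives $|u(\beta_i)-u(\beta_{i+1})|\leq2w+1$. Applied to the curve $g^{-1}\circ c_i$ and the preimages of the other two rays, it gives $|u(g\beta_i)-u(g\beta_{i+1})|\leq2w+1$. Thus $|e_i-e_{i+1}|\leq4w+2$.

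If $t_i=t_{i+1}$, the same argument turned upside down gives $|e_i'-e_{i+1}'|\leq4w+2$. In both cases $|e_i-e_{i+1}|\leq4w+10$, and therefore
$$|e_{2m}-e_0|\leq2m(4w+10).$$
But $e_{2m}-e_0=qk$ by (\ref{shear}). This contradicts (\ref{choiceq}).
\end{proof}

\begin{proof}[Proof of theorem \ref{height}]
i) By symmetry we only treat $b$. Define
$$H^+(z)=\inf\{t:z\in U_t\},\qquad H^-(z)=\sup\{s:z\in V_s\}.$$
Then $H^+$ is upper and $H^-$ is lower semicontinuous, $H^\pm-p_2$ is periodic, and
$$p_2-16D\leq H^-\leq H^+\leq p_2 .$$
By (\ref{incl}), $H^\pm\circ f\leq H^\pm+b$. So the functions $G_n^+=H^+\circ f^n-nb$ decrease with $n$, and the functions $G_n^-=H^-\circ f^{-n}+nb$ increase with $n$. Call their limits $G^+$ and $G^-$; they may take infinite values. We have $\cS_t=\{G^+<t\}$ and $\cN_s=\{G^->s\}$. So lemma \ref{cover} says that $G^+\leq G^-$. Consequently
$$\max(G^+-p_2,-16D)\leq\min(G^--p_2,0).$$
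The left side is upper and the right side is lower semicontinuous on $\T^2$. By the insertion theorem there is a height function $G$ with $G^+\leq G\leq G^-$.

Let $\epsilon>0$. The open sets $\{G_n^+<G+\epsilon\}\cap\{G_n^->G-\epsilon\}$ increase with $n$ and cover the torus. So one of them, say for $n=N$, is the whole torus. For $n\geq2N$,
\begin{align*}
G\circ f^n&\leq H^-\circ f^{n-N}+Nb+\epsilon\leq H^+\circ f^{n-N}+Nb+\epsilon\\
&\leq H^+\circ f^N+(n-N)b+\epsilon\leq G+nb+2\epsilon .
\end{align*}
Hence $H=\sup_{n\geq0}(G\circ f^n-nb)$ is within $2\epsilon$ of the maximum over $0\leq n\leq2N$. So $H$ is a uniform limit of height functions, and is itself a height function. Clearly $H\circ f\leq H+b$.

ii) If $a=b$, then (\ref{incl}) gives $H^\pm\circ f=H^\pm+b$, so $G^\pm=H^\pm$. Thus $H^+\leq H^-\leq H^+$, and $H=H^+=H^-$ is continuous.

Now let $a<b$. We glue the two one-sided solutions; for a bilateral statement of this kind in hyperbolic dynamics, see Bousch \cite{Bo}. Take height functions with $H_0\circ f-H_0\geq a$ and $H_1\circ f-H_1\leq b$. The averages $A_j=\frac1N\sum_{i=0}^{N-1}H_j\circ f^i$ are height functions that satisfy the same inequalities. Put $v=\Delta_N/N$. Uniformly as $N\to\infty$,
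$$A_j\circ f-A_j=v+O(1/N),\qquad A_1-A_0=O(1),\qquad v\circ f-v=O(1/N).$$
Let $\ell=(b-a)/5$. Fix a Lipschitz function $\chi:\R\to[0,1]$ equal to $0$ on $]-\infty,a+2\ell]$ and to $1$ on $[b-2\ell,\infty[$. The height function
$$H=A_0+\chi(v)(A_1-A_0)$$
satisfies $H\circ f-H=v+O(1/N)$. For large $N$ this is at least $a$ wherever $v\geq a+\ell$. Where $v<a+\ell$ we have $\chi(v)=\chi(v\circ f)=0$, so $H\circ f-H=A_0\circ f-A_0\geq a$. The bound $H\circ f-H\leq b$ is obtained in the same way.
\end{proof}

\section{Examples and applications}

1) \emph{Computing the interval.} Theorem \ref{dev} gives
$$\frac{M_n-16D}n\leq b\leq\frac{M_n}n,\qquad\frac{m_n}n\leq a\leq\frac{m_n+16D}n .$$
In particular, $a<b$ if and only if $M_n-m_n>32D$ for some $n$. This should be compared with the criterion of \cite{ATG} for $0$ to be an interior point. For the standard map
$$y'=y-\frac K{2\pi}\sin2\pi x,\qquad x'=x+y',$$
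we have $D=1+2|K|/\pi$. This value does not change if a constant is added to $y'$, which destroys exactness.

\medskip
2) \emph{Measures with extremal rotation number.} Let $\mu$ be an invariant probability measure with $\int\Delta_1\,d\mu=b$. Then $|\Delta_n-nb|\leq16D$ on the support of $\mu$. The deduction is standard in ergodic optimization (see \cite{Mo}). The function $\psi=\sup_{n\geq0}(\Delta_n-nb)$ takes values in $[0,16D]$. The function $\Delta_1-b+\psi\circ\overline f-\psi$ is non-positive and has zero integral, so it vanishes almost everywhere. Summing along orbits and using the continuity of $\Delta_n$ gives the claim.

Consequently, if $a<b$, the vertical rotation number of any invariant probability measure with full support lies in $]a,b[$. This is Boyland's conjecture for these homotopy classes. It was proved in \cite{ATG} for area-preserving maps whose mean vertical rotation number is zero.

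\medskip
3) \emph{Minimal homeomorphisms.} If $\overline f$ is minimal, then $\rho_V(f)$ is a single irrational number \cite[Theorem 1]{ATG}. By theorem \ref{height}, $\overline f$ has an irrational rotation as a factor. So it is not topologically weakly mixing.

\medskip
4) \emph{The order of the constant.} Conjugate $(x,y)\mapsto(x+y,y)$ by $(x,y)\mapsto(x,y+c\sin2\pi x)$, with $c>0$. The resulting map has $\rho_V=\{0\}$, $D=1+6c$ and $M_1=2c$. So $16D$ cannot be replaced in theorem \ref{dev} by anything smaller than $(D-1)/3$.

\medskip
5) \emph{Theorem \ref{height} fails at rational extremes.} Let $\gamma(y)=y+\frac14\sin^2\pi y$. Let $\tau$ be a smooth function with $\tau(y+1)=\tau(y)+1$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,1]$. Define a diffeomorphism $f\in DT$ by
$$x'=x+\tau(y),\qquad y'=\gamma(y)-\sin^2\pi x' .$$
We have $p_2\circ f^n(x,y)\leq\gamma^n(y)\leq y+1$, $f(0,0)=(0,0)$ and $f(\frac12,0)=(\frac12,-1)$. So $a\leq-1$ and $b=0$. Since $\gamma(\frac12)=\frac34$, the orbit of $z=(0,\frac12)$ has integer abscissas and heights $\gamma^n(\frac12)$. These tend to $0$ as $n\to-\infty$ and to $1$ as $n\to+\infty$. Hence $H(f^n(z))-H(f^{-n}(z))\to1$ for every height function $H$, and $H\circ f\leq H$ is impossible.

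\medskip
6) \emph{An area-preserving map with no periodic orbit at a rational extreme.} The idea is that of the volume-preserving Denjoy plug of G.~Kuperberg \cite{Ku}. The usual construction (see \cite[\S12.2]{KH}) gives a $C^1$ Denjoy diffeomorphism, with lift $x\mapsto x+e(x)$, such that $|e'|<1$ and $e'=0$ on the lift $\Lambda$ of its minimal Cantor set. Let $s(y)=\frac1{2\pi}\sin2\pi y$ and define $E(x,y)=(x',y')$ by
$$y=y'+s(y')e'(x),\qquad x'=x+s'(y')e(x).$$
The maps $(x,y')\mapsto(x,y)$ and $(x,y')\mapsto(x',y')$ are homeomorphisms. By Fubini's theorem both pull area back to $(1+s'(y')e'(x))\,dx\,dy'$. So $E$ is an area-preserving homeomorphism that commutes with integer translations. It satisfies $E(x,0)=(x+e(x),0)$ and $|y'-y|\leq|e'(x)|$.

Let $\psi\geq|e'|$ be continuous and periodic, vanishing exactly on $\Lambda$. Let $(r_j)$ be dense in $[0,1]$. Put
$$J_c(x,y)=(x,y-c\psi(x)),\qquad L_j(x,y)=(x+r_j\sin^2\pi y,y),$$
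and $\Phi_j=L_j^{-1}\circ J_{c_j}\circ L_j$. If $c_j>0$ tends to $0$ fast enough, then $\Phi_j\circ\dots\circ\Phi_1$ converges to an area-preserving homeomorphism $\Phi$. Each $\Phi_j$ either fixes a given point or strictly lowers it. So $\Phi$ strictly lowers $(x,y)$ unless $x+r_j\sin^2\pi y\in\Lambda$ for all $j$. Since $\Lambda$ is closed and has empty interior, this condition means $(x,y)\in\Lambda\times\Z$.

Let $f$ be $E\circ J_1\circ\Phi$ followed by $(x,y)\mapsto(x+y,y)$. Then $f\in DT$ preserves area, and $\Delta_1\leq0$ with equality exactly on $\Lambda\times\Z$. On the projection of this set, $\overline f$ acts as the Denjoy map. Thus $a\leq\int\Delta_1\,dx\,dy<0=b$, and no periodic orbit has vertical rotation number $0$.

\begin{thebibliography}{99}

\bibitem{AZ02} S. Addas-Zanata, On the existence of a new type of periodic and quasi-periodic orbits for twist maps of the torus, \emph{Nonlinearity} 15 (2002).

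\bibitem{AZ05} S. Addas-Zanata, Some extensions of the Poincar\'e--Birkhoff theorem to the cylinder and a remark on mappings of the torus homotopic to Dehn twists, \emph{Nonlinearity} 18 (2005).

\bibitem{AZ15} S. Addas-Zanata, Uniform bounds for diffeomorphisms of the torus and a conjecture of Boyland, \emph{J. London Math. Soc.} 91 (2015).

\bibitem{ATG} S. Addas-Zanata, F. A. Tal and B. A. Garcia, Dynamics of homeomorphisms of the torus homotopic to Dehn twists, \emph{Ergodic Theory Dynam. Systems} 34 (2014).

\bibitem{Bo} T. Bousch, Un lemme de Ma\~n\'e bilat\'eral, \emph{C. R. Math. Acad. Sci. Paris} 335 (2002).

\bibitem{CK} H. Corr\^ea and A. Kocsard, Bounded vertical deviations and irrational circle factors in Dehn twist classes, arXiv:2609.11627 (2026).

\bibitem{Do} E. Doeff, Rotation measures for homeomorphisms of the torus homotopic to a Dehn twist, \emph{Ergodic Theory Dynam. Systems} 17 (1997).

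\bibitem{GH} W. Gottschalk and G. Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc., 1955.

\bibitem{Ja1} T. J\"ager, The concept of bounded mean motion for toral homeomorphisms, \emph{Dyn. Syst.} 24 (2009).

\bibitem{Ja2} T. J\"ager, Linearization of conservative toral homeomorphisms, \emph{Invent. Math.} 176 (2009).

\bibitem{JT} T. J\"ager and F. A. Tal, Irrational rotation factors for conservative torus homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 37 (2017).

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Ko} A. Kocsard, Periodic point free homeomorphisms and irrational rotation factors, \emph{Ergodic Theory Dynam. Systems} 41 (2021).

\bibitem{Ku} G. Kuperberg, A volume-preserving counterexample to the Seifert conjecture, \emph{Comment. Math. Helv.} 71 (1996).

\bibitem{LT} P. Le Calvez and F. A. Tal, Forcing theory for transverse trajectories of surface homeomorphisms, \emph{Invent. Math.} 212 (2018).

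\bibitem{Mo} I. D. Morris, A sufficient condition for the subordination principle in ergodic optimization, \emph{Bull. London Math. Soc.} 39 (2007).

\bibitem{To} H. Tong, Some characterizations of normal and perfectly normal spaces, \emph{Duke Math. J.} 19 (1952).

\end{thebibliography}

\end{document}
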